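\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Ahlfors--David regularity implies Varopoulos extensions}
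\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hofmann and Tapiola that BMO functions on a uniformly rectifiable boundary have extensions of Varopoulos type. The extension is a single Whitney sum. Its coefficients are dyadic averages of the data, updated only when the update halves the $L^1$ error, and the Carleson measure estimate comes from a telescoping sum. The proof uses no $\eps$-approximation, iteration, trace theorem or splitting of the data. The construction needs only Ahlfors--David regularity, the data need not have compact support, and the extension converges in every cone at every Lebesgue point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{List of symbols}

\begin{tabular}{cl}
  $\Gamma^m(x)$ & cone with vertex $x$ and aperture $m$ (Definition \ref{defin:cones}) \\
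  $\D$, $\D_R$, $\widetilde Q$ & dyadic cubes, descendants of $R$, parent of $Q$ (Section \ref{section:dyadic}) \\
  $\Wc$, $\varphi_I$ & Whitney cubes and their partition of unity (Section \ref{section:whitney}) \\
  $Q_I$ & dyadic cube assigned to $I \in \Wc$ (Section \ref{section:whitney}) \\
  $v_Q$ & stopped average of $f$ (Lemma \ref{lemma:stopping}) \\
  $\psi_P$ & smooth Carleson tent over $P$ (Section \ref{section:tents})
\end{tabular}

\section{Introduction}

Varopoulos \cite{Var77,Var78} proved that a function $f \in \BMO(\R^n)$ has a smooth extension $V$ to the half-space for which $|\nabla V(Y)|\,dY$ is a Carleson measure. The Poisson extension does not always have this property, even for bounded $f$ \cite{Gar81}. Hofmann and Tapiola carried the result over to open sets with uniformly rectifiable (UR) boundaries. The terminology is explained in Section \ref{section:notation}.

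\begin{theorem*}[{\cite[Theorems 1.1 and 1.2]{HT21}}]
Let $\Omega \subset \ree$ be an open set with the corkscrew condition and $n$-UR boundary. Every compactly supported $f \in \BMO(\pom)$ is, almost everywhere, the one-sided non-tangential limit of some $V \in C^\infty(\Omega)$ for which $\sup \delta|\nabla V|$ and the Carleson norm of $|\nabla V|\,dY$ are at most $C\|f\|_{\BMO}$. Every $f \in L^\infty(\pom)$ has such an extension with these two quantities and $\sup|V|$ at most $C\|f\|_{L^\infty}$.
\end{theorem*}

Their proof follows the plan of Varopoulos. Garnett's lemma splits $f$ into a bounded part and a sum of indicator functions. For the bounded part, one takes a harmonic extension, replaces it by an $\eps$-approximator \cite{HMM16}, shows that the approximator has a trace, subtracts the trace, and repeats infinitely often.

Later work showed that rectifiability is not necessary. Bortz, Poggi, Tapiola and Tolsa \cite{BPTT24} treated uniform domains that carry an $A_\infty$ elliptic measure. Closest to the present paper is the work of Mourgoglou and Zacharopoulos \cite{MZ25}, on corkscrew sets with Ahlfors--David regular (ADR) boundaries and a pointwise John condition. Like Hyt\"onen and Ros\'en \cite{HR18} in the half-space, they use dyadic averages in place of harmonic functions. They still pass through $\eps$-approximation, a trace theorem and an iteration, and the trace theorem is where they need connectivity. In the absence of the stronger local John condition they also use Garnett's lemma and the extension of its dyadic part from \cite{HT21}.

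We show that all of these steps can be omitted, and we obtain a stronger statement.

\begin{theorem}
\label{theorem:main}
Let $\Omega \subset \ree$ be an open set with $n$-ADR boundary, and let $f \in \BMO(\pom)$. There is a function $V \in C^\infty(\Omega)$ such that
\begin{enumerate}
  \item[i)] $|\nabla V(X)| \le C\|f\|_{\BMO}\,\delta(X)^{-1}$ for all $X \in \Omega$,
  \item[ii)] at every Lebesgue point $x$ of $f$, and so for $\sigma$-a.e.\ $x \in \pom$, we have $V(Y) \to f(x)$ as $Y \to x$ in $\Gamma^m(x)$, for every $m>1$,
  \item[iii)] for all $x \in \pom$ and $r>0$,
  \[
    \frac{1}{r^n}\iint_{B(x,r)\cap\Omega} |\nabla V(Y)|\,dY \le C\|f\|_{\BMO},
  \]
  \item[iv)] $\sup_\Omega |V| \le \|f\|_{L^\infty}$ if $f$ is bounded.
\end{enumerate}
The constant $C$ depends only on $n$ and the ADR constant. If, in addition, $\Omega$ satisfies the corkscrew condition and $\pom$ is UR, then $f(x)$ is also the one-sided non-tangential limit of $V$ at $\sigma$-a.e.\ $x$.
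\end{theorem}

Since $\|f\|_{\BMO} \le 2\|f\|_{L^\infty}$, this contains both theorems of Hofmann and Tapiola. The extra hypotheses in the last sentence serve only to show that the cones have a connected component reaching the vertex, which the definition of a one-sided limit requires. Properties i)--iv) follow at once from a local statement in which BMO plays no role.

\begin{proposition}
\label{proposition:local}
Let $E \subset \ree$ be $n$-ADR and let $f \in L^1_{\loc}(E,\sigma)$. There is a function $V \in C^\infty(\ree\setminus E)$, with $\sup|V| \le \|f\|_{L^\infty}$ if $f$ is bounded, such that for all $x \in E$, $a \in \R$, $m>1$ and $r>0$,
\begin{align}
  \label{eq:pointwise}
  |V(X)-a| + \delta(X)|\nabla V(X)| &\lesssim_m \fint_{\Delta(x,\kappa m\delta(X))} |f-a|\,d\sigma \quad \text{if } |X-x|<m\delta(X), \\
  \label{eq:carleson}
  \iint_{B(x,r)\setminus E} |\nabla V(Y)|\,dY &\lesssim \int_{\Delta(x,\kappa r)} |f-a|\,d\sigma.
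\end{align}
Here $\kappa$ and the implicit constants depend only on $n$ and the ADR constant, and in \eqref{eq:pointwise} the implicit constant depends also on $m$.
\end{proposition}

The idea is to give each dyadic cube a constant approximation to $f$. A cube keeps the constant of its parent, unless switching to its own average more than halves the $L^1$ error on the cube. The error on each cube is then at most twice the oscillation of $f$ there. This forces the right boundary values, so no remainder is left to iterate on. Moreover, each switch is paid for by the resulting drop in the error, and these drops telescope. This gives the Carleson estimate.

Much of the framework is borrowed. Our Whitney sum is the regularized dyadic extension of \cite{MZ25} with different coefficients. Freezing averages between stopping times goes back to Garnett \cite{Gar81} and is used in \cite{HR18,MZ25}; stopping rules governed by local oscillation appear in Lerner's formula \cite{Ler10}. Making the $L^1$ error decay geometrically is the idea of Gagliardo's extension theorem \cite{Gag57}, and Lemma \ref{lemma:stopping} is a dyadic relative of Carleson's representation of BMO functions \cite{Car76}. Sums of tents weighted by jumps appear in \cite{Var77} and \cite[Proposition 1.3]{HT21}, and \cite{HR18} controls lateral derivatives by vertical jumps. Our contribution is the stopping rule \eqref{eq:rule}, together with the observation that it yields the exact extension in one pass.

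Section \ref{section:notation} fixes notation and recalls dyadic and Whitney cubes, the only tools behind Proposition \ref{proposition:local}. Sections \ref{section:stopping} and \ref{section:tents} contain one lemma each. We combine the two in Section \ref{section:proposition} and deduce Theorem \ref{theorem:main} in Section \ref{section:theorem}.

\section{Notation and basic definitions}
\label{section:notation}

The following conventions are in force throughout.
\begin{enumerate}
  \item[$\bullet$] $E \subset \ree$ is a closed $n$-ADR set of positive diameter, and $E=\pom$ whenever an open set $\Omega$ is given. We write $\sigma \coloneqq \Hc^n\lfloor_E$ and $\delta(X) \coloneqq \dist(X,E)$.
  \item[$\bullet$] $B(x,r)$ is an open ball, and $\Delta(x,r) \coloneqq B(x,r)\cap E$ for $x \in E$ and $r>0$.
  \item[$\bullet$] Functions are real-valued, and $\langle f\rangle_A \coloneqq \fint_A f\,d\sigma \coloneqq \sigma(A)^{-1}\int_A f\,d\sigma$.
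  \item[$\bullet$] The constants $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $n$ and the ADR constant. A subscript indicates any further dependence.
\end{enumerate}

\begin{defin}[Cones and non-tangential limits]
\label{defin:cones}
For $x \in \pom$ and $m>1$, let $\Gamma^m(x) \coloneqq \{Y \in \Omega \colon |Y-x|<m\delta(Y)\}$. As in \cite{HT21}, a number $b$ is a \emph{one-sided non-tangential limit} of $V$ at $x$ if some $\Gamma^m(x)$ has a connected component $A$ such that $x \in \partial A$ and $V(Y)\to b$ as $Y \to x$ in $A$.
\end{defin}

\begin{defin}[BMO and Lebesgue points]
A function $f \in L^1_{\loc}(E,\sigma)$ is in $\BMO(E)$ if $\|f\|_{\BMO} \coloneqq \sup_\Delta \fint_\Delta|f-\langle f\rangle_\Delta|\,d\sigma$ is finite, where $\Delta$ runs over all the sets $\Delta(x,r)$. We call $x$ a \emph{Lebesgue point} of $f$ if $\fint_{\Delta(x,r)}|f-f(x)|\,d\sigma \to 0$ as $r \to 0$. By the Lebesgue differentiation theorem, $\sigma$-a.e.\ point is one.
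\end{defin}

\subsection{ADR, UR and the corkscrew condition}

\begin{defin}
The set $E$ is \emph{$n$-ADR} if $C^{-1}r^n \le \sigma(\Delta(x,r)) \le Cr^n$ for all $x \in E$ and $0<r<\diam E$. It is \emph{UR} if, moreover, there are $\theta,M>0$ such that each of these $\Delta(x,r)$ meets an $M$-Lipschitz image of an $n$-dimensional ball of radius $r$ in a set of measure at least $\theta r^n$. An open set $\Omega$ satisfies the \emph{corkscrew condition} if there is $c \in (0,1)$ such that $B(x,r)\cap\Omega$ contains a ball of radius $cr$ for all $x \in \pom$ and $0<r<\diam \pom$.
\end{defin}

The ADR condition gives
\begin{equation}
\label{eq:adr}
  \sigma(\Delta(x,r)) \approx \min\{r,\diam E\}^n \quad \text{for all } x \in E,\ r>0.
\end{equation}

\subsection{Dyadic cubes}
\label{section:dyadic}

\begin{theorem}[{\cite{Chr90}, \cite[Theorem 2.2]{HK12}}]
\label{theorem:dyadic}
There are $k_0 \in \Z\cup\{-\infty\}$, constants $0<c_1\le 1\le C_1$, and countable Borel partitions $\D_k$ of $E$, one for each integer $k \ge k_0$, such that
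\begin{enumerate}
  \item[(i)] each $Q \in \D_{k+1}$ is contained in a member $\widetilde Q$ of $\D_k$, its parent,
  \item[(ii)] each $Q \in \D_k$ has a point $x_Q$ with $\Delta(x_Q,c_12^{-k}) \subset Q \subset \Delta(x_Q,C_12^{-k})$,
  \item[(iii)] $k_0=-\infty$ if $E$ is unbounded, and otherwise $\D_{k_0}=\{E\}$ and $2^{-k_0}\approx\diam E$.
\end{enumerate}
The constants depend at most on $n$ and the ADR constant.
\end{theorem}

The cited construction has a small ratio $2^{-N}$ between scales. To get the form above, repeat each generation $N$ times and, for bounded $E$, start from the last generation that equals $\{E\}$. We regard cubes of different generations as different, even if they coincide as sets. Let $\D \coloneqq \bigcup_k\D_k$ and $\ell(Q) \coloneqq 2^{-k}$ for $Q \in \D_k$, so that $\sigma(Q)\approx\ell(Q)^n$. Let $\D_R$ consist of $R$ and all its descendants.

\subsection{Whitney cubes}
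\label{section:whitney}

By \cite[Chapter VI, \S1]{Ste70}, $\ree\setminus E$ is the union of a family $\Wc$ of closed Euclidean dyadic cubes $I$, with disjoint interiors and side lengths $\ell(I)$, with the following properties. On the dilate $I^* \coloneqq \frac98 I$ we have $\delta\approx\ell(I)$. The family $\{I^*\}$ is locally finite in $\ree\setminus E$ and has bounded overlap. There are smooth functions $\varphi_I\ge0$, supported in $I^*$, with
\[
  \sum_{I\in\Wc}\varphi_I=1 \ \text{ in } \ree\setminus E, \qquad |\nabla\varphi_I|\lesssim\ell(I)^{-1}.
\]
For each $I \in \Wc$, fix a point of $E$ closest to $I$, and let $Q_I \in \D$ be the cube that contains this point and has $\ell(Q_I)=\min\{\ell(I),2^{-k_0}\}$. Then
\begin{equation}
\label{eq:QI}
  Q_I \subset B(X,C\delta(X)) \quad\text{and}\quad \sigma(Q_I)\approx\min\{\delta(X),\diam E\}^n \qquad \text{for all } X \in I^*.
\end{equation}

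\section{Stopped averages}
\label{section:stopping}

\begin{lemma}
\label{lemma:stopping}
Let $f \in L^1_{\loc}(E,\sigma)$. There are real numbers $v_Q$, $Q \in \D$, with $|v_Q|\le\|f\|_{L^\infty}$ if $f$ is bounded, such that for all $R \in \D$ and $a \in \R$,
\begin{equation}
\label{eq:stopping}
  |v_R-a|\,\sigma(R) + \sum_{Q\in\D_R\setminus\{R\}} |v_Q-v_{\widetilde Q}|\,\sigma(Q) \le 13\int_R|f-a|\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Write $e_Q(t) \coloneqq \int_Q|f-t|\,d\sigma$, and note that $|\langle f\rangle_Q-t|\,\sigma(Q)\le e_Q(t)$. Fix an integer $j\ge k_0$. Put $v_Q \coloneqq \langle f\rangle_Q$ for $Q \in \D_j$, and in the later generations put
\begin{equation}
\label{eq:rule}
  v_Q \coloneqq
  \begin{cases}
    v_{\widetilde Q} & \text{if } e_Q(v_{\widetilde Q}) \le 2e_Q(\langle f\rangle_Q), \\[2pt]
    \langle f\rangle_Q & \text{otherwise.}
  \end{cases}
\end{equation}
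Whenever the terms are defined, we have
\begin{align}
  \label{eq:error} e_Q(v_Q) &\le 2e_Q(\langle f\rangle_Q), \\
  \label{eq:drop} |v_Q-v_{\widetilde Q}|\,\sigma(Q) &\le 2\big(e_Q(v_{\widetilde Q})-e_Q(v_Q)\big).
\end{align}
The first inequality is immediate. In the first case of \eqref{eq:rule}, both sides of \eqref{eq:drop} vanish. In the second case, the left side is at most $e_Q(v_{\widetilde Q})$, and the right side is larger than this because $2e_Q(v_Q)<e_Q(v_{\widetilde Q})$.

If $E$ is bounded, we take $j=k_0$. Otherwise we let $j\to-\infty$. By \eqref{eq:error}, each $v_Q$ stays bounded, so all of them converge along a diagonal subsequence, and the limits again satisfy \eqref{eq:error} and \eqref{eq:drop}. Thus both inequalities hold throughout $\D$. Each $v_Q$ is an average of $f$ or a limit of averages, so $|v_Q|\le\|f\|_{L^\infty}$ for bounded $f$.

Now fix $R$ and $a$. Since $e_R(\langle f\rangle_R)\le2e_R(a)$, inequality \eqref{eq:error} gives $e_R(v_R)\le4e_R(a)$. Hence
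\[
  |v_R-a|\,\sigma(R) \le e_R(v_R)+e_R(a) \le 5e_R(a).
\]
For $2^{-k}\le\ell(R)$, let $S_k \coloneqq \sum_{Q\in\D_R\cap\D_k}e_Q(v_Q)\ge0$. The children of a cube partition it, so summing \eqref{eq:drop} gives
\[
  \sum_{Q\in\D_R\cap\D_{k+1}}|v_Q-v_{\widetilde Q}|\,\sigma(Q) \le 2(S_k-S_{k+1}).
\]
The sum over $k$ telescopes and is at most $2e_R(v_R)\le8e_R(a)$.
\end{proof}

\section{Smooth Carleson tents}
\label{section:tents}

For $P \in \D$, our substitute for the indicator function of a Carleson tent is
\[
  \psi_P \coloneqq \sum_{I\colon Q_I\in\D_P}\varphi_I.
\]

\begin{lemma}
\label{lemma:tents}
For every $P \in \D$, we have $\iint_{\ree\setminus E}|\nabla\psi_P|\,dY\lesssim\sigma(P)$.
\end{lemma}

\begin{proof}
If $\ell(P)=2^{-k_0}$, then $\psi_P\equiv1$. So let $\ell(P)<2^{-k_0}$, in which case $\ell(Q_I)=\ell(I)$ whenever $Q_I\in\D_P$. Let $\Ec$ be the set of those $I \in \Wc$ for which $Q_I\in\D_P$ and $I^*$ meets some $J^*$ with $Q_J\notin\D_P$. Since
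\[
  \nabla\psi_P=\sum_{Q_I\in\D_P}\nabla\varphi_I=-\sum_{Q_J\notin\D_P}\nabla\varphi_J,
\]
this gradient vanishes outside $\bigcup_{I\in\Ec}I^*$, and it is at most $C/\delta$ in size. For $I \in \Ec$, put $\Delta_I \coloneqq \Delta(x_{Q_I},c_1\ell(I)/2)\subset P$. Then
\begin{equation}
\label{eq:tents}
  \iint_{\ree\setminus E}|\nabla\psi_P|\,dY \lesssim \sum_{I\in\Ec}\ell(I)^n \approx \sum_{I\in\Ec}\sigma(\Delta_I),
\end{equation}
and it suffices to show that the sets $\Delta_I$ have bounded overlap.

Let $h(y) \coloneqq \min\{\ell(P),\dist(y,E\setminus P)\}$, with $\dist(y,\emptyset)=\infty$. We claim that $h(y)\approx\ell(I)$ if $I \in \Ec$ and $y \in \Delta_I$. The lower bound holds because $\ell(I)\le\ell(P)$ and $\Delta(y,c_1\ell(I)/2)\subset Q_I\subset P$. For the upper bound, take $J$ as in the definition of $\Ec$. Then $\ell(Q_J)\le\ell(J)\approx\ell(I)$, and $\dist(y,Q_J)\lesssim\ell(I)$ by \eqref{eq:QI}. As $Q_J\notin\D_P$, either $\ell(P)<\ell(Q_J)$ or $Q_J\subset E\setminus P$. In both cases $h(y)\lesssim\ell(I)$.

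By the claim and \eqref{eq:QI}, the cubes $I\in\Ec$ with $y\in\Delta_I$ have side length comparable to $h(y)$ and lie in $B(y,Ch(y))$. Their interiors are disjoint, so there are at most $C$ of them.
\end{proof}

\section{Proof of Proposition \ref{proposition:local}}
\label{section:proposition}

With $v_Q$ as in Lemma \ref{lemma:stopping}, define
\[
  V \coloneqq \sum_{I\in\Wc}v_{Q_I}\varphi_I.
\]
Then $V\in C^\infty(\ree\setminus E)$, and $|V|\le\|f\|_{L^\infty}$ if $f$ is bounded. Fix $x \in E$ and $a \in \R$, and note that $V-a=\sum_I(v_{Q_I}-a)\varphi_I$.

\subsection*{The pointwise estimate}
By the properties of the $\varphi_I$ and the first term in \eqref{eq:stopping},
\[
  |V(X)-a|+\delta(X)|\nabla V(X)| \lesssim \max_{I\colon X\in I^*}|v_{Q_I}-a| \lesssim \max_{I\colon X\in I^*}\fint_{Q_I}|f-a|\,d\sigma.
\]
Let $|X-x|<m\delta(X)$ and let $\kappa$ be a large enough constant. By \eqref{eq:QI} and \eqref{eq:adr}, each of these cubes $Q_I$ lies in $\Delta(x,\kappa m\delta(X))$ and has comparable measure, with constants depending on $m$. This proves \eqref{eq:pointwise}.

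\subsection*{The Carleson estimate}
Let $r>0$, and consider the cubes $I$ for which $I^*$ meets $B(x,r)$. Since $\delta<r$ in this ball, \eqref{eq:QI} gives a constant $C_2$ such that $\ell(I)\le C_2r$ and $Q_I\subset B(x,C_2r)$. Let $\rho$ be the power of $2$ in $[C_2r,2C_2r)$, and let $\Rc$ be the family of dyadic cubes of side length $\min\{\rho,2^{-k_0}\}$ that meet $B(x,C_2r)$. These cubes are disjoint, and they lie in $\Delta(x,\kappa r)$ if $\kappa$ is large enough.

Each of our cubes $Q_I$ belongs to $\D_R$ for exactly one $R\in\Rc$. Following its ancestors up to $R$, we get
\[
  v_{Q_I}-a=(v_R-a)+\sum_{P\in\D_R\setminus\{R\}\colon Q_I\in\D_P}(v_P-v_{\widetilde P}).
\]
Multiply by $\varphi_I$ and sum over $I$. This yields
\[
  V-a=\sum_{R\in\Rc}\Big((v_R-a)\psi_R+\sum_{P\in\D_R\setminus\{R\}}(v_P-v_{\widetilde P})\psi_P\Big) \quad \text{in } B(x,r)\setminus E,
\]
where the sums are locally finite. We differentiate and apply first Lemma \ref{lemma:tents} and then Lemma \ref{lemma:stopping}:
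\begin{align*}
  \iint_{B(x,r)\setminus E}|\nabla V|\,dY
  &\lesssim \sum_{R\in\Rc}\Big(|v_R-a|\,\sigma(R)+\sum_{P\in\D_R\setminus\{R\}}|v_P-v_{\widetilde P}|\,\sigma(P)\Big) \\
  &\le 13\sum_{R\in\Rc}\int_R|f-a|\,d\sigma \le 13\int_{\Delta(x,\kappa r)}|f-a|\,d\sigma.
\end{align*}
This is \eqref{eq:carleson}. \qed

\section{Components of cones and proof of Theorem \ref{theorem:main}}
\label{section:theorem}

The next lemma is a standard consequence of the existence of tangent planes. It does not involve $f$ or $V$, and it is needed only for the last sentence of Theorem \ref{theorem:main}.

\begin{lemma}
\label{lemma:cones}
Let $\Omega$ satisfy the corkscrew condition and let $E=\pom$ be UR. For $\sigma$-a.e.\ $x\in E$ and every $m>1$, the cone $\Gamma^m(x)$ has a connected component $A$ with $x\in\partial A$.
\end{lemma}

\begin{proof}
We can split $E$ into a countably $n$-rectifiable Borel set and a set $E_u$ that meets every Lipschitz image of a subset of $\R^n$ in a null set \cite[Theorem 15.6]{Mat95}. The UR condition would fail at small scales around a density point of $E_u$, so $\sigma(E_u)=0$. Hence $E$ has an approximate tangent plane at $\sigma$-a.e.\ $x$ \cite[Theorem 15.19]{Mat95}. That is, there is a unit vector $\nu$ such that for every $s\in(0,1)$,
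\[
  \sigma\big(\{z\in\Delta(x,r)\colon|(z-x)\cdot\nu|\ge s|z-x|\}\big)=o(r^n) \quad \text{as } r\to0.
\]
If $y\in E$ and $|(y-x)\cdot\nu|>2s|y-x|$, then the set on the left, with $r=2|y-x|$, contains $\Delta(y,sr/4)$. By \eqref{eq:adr}, this is impossible for small $r$. Thus
\begin{equation}
\label{eq:tangent}
  (y-x)\cdot\nu=o(|y-x|) \quad \text{as } y\to x \text{ in } E.
\end{equation}

Let $c$ be the corkscrew constant. By \eqref{eq:tangent}, for small $r$ the two convex sets
\[
  K^\pm \coloneqq \{Z\in B(x,r)\colon\pm(Z-x)\cdot\nu>\tfrac c2|Z-x|\}
\]
do not meet $\pom$. Any ball of radius $cr$ inside $B(x,r)$ meets one of them. So one of them, say $K^+$, meets $\Omega$, and being connected it lies in $\Omega$. In particular, $x+t\nu\in\Omega$ for $0<t<r$. Also $\delta(x+t\nu)/t\to1$ as $t\to0^+$, by \eqref{eq:tangent}. Hence $\Gamma^m(x)$ contains a segment $\{x+t\nu\colon0<t<t_0\}$, and we let $A$ be the component that contains it.
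\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Apply Proposition \ref{proposition:local} with $E=\pom$, and restrict $V$ to $\Omega\subset\ree\setminus E$. Property iv) is part of the proposition. For i), use \eqref{eq:pointwise} with $x$ a point of $E$ closest to $X$, with $m=2$, and with $a=\langle f\rangle_{\Delta(x,2\kappa\delta(X))}$. For ii), use \eqref{eq:pointwise} with $a=f(x)$, noting that $\delta(Y)\le|Y-x|\to0$. For iii), use \eqref{eq:carleson} with $a=\langle f\rangle_{\Delta(x,\kappa r)}$, and then \eqref{eq:adr}. The last assertion follows from ii) and Lemma \ref{lemma:cones}.
\end{proof}

\begin{remark}
Taking $a=0$ in Proposition \ref{proposition:local} bounds both $\sup_{\Gamma^m(x)}|V|$ and $\sup_{r>0}r^{-n}\iint_{B(x,r)\setminus E}|\nabla V|\,dY$ by a multiple of the Hardy--Littlewood maximal function of $f$ at $x$. So the same $V$ also satisfies $L^p$ estimates of the kind proved in \cite{HR18,MZ25}, for $1<p<\infty$.
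\end{remark}

\begin{thebibliography}{BPTT24}

\bibitem[BPTT24]{BPTT24}
S.~Bortz, B.~Poggi, O.~Tapiola and X.~Tolsa, \emph{The $A_\infty$ condition, $\eps$-approximators, and Varopoulos extensions in uniform domains}, J. Geom. Anal. \textbf{34} (2024); arXiv:2302.13294.

\bibitem[Car76]{Car76}
L.~Carleson, \emph{Two remarks on $H^1$ and BMO}, Adv. Math. \textbf{22} (1976), 269--277.

\bibitem[Chr90]{Chr90}
M.~Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem[Gag57]{Gag57}
E.~Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova \textbf{27} (1957), 284--305.

\bibitem[Gar81]{Gar81}
J.~B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.

\bibitem[HK12]{HK12}
T.~Hyt\"onen and A.~Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

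\bibitem[HMM16]{HMM16}
S.~Hofmann, J.~M. Martell and S.~Mayboroda, \emph{Uniform rectifiability, Carleson measure estimates, and approximation of harmonic functions}, Duke Math. J. \textbf{165} (2016), 2331--2389.

\bibitem[HR18]{HR18}
T.~Hyt\"onen and A.~Ros\'en, \emph{Bounded variation approximation of $L_p$ dyadic martingales and solutions to elliptic equations}, J. Eur. Math. Soc. \textbf{20} (2018), 1819--1850.

\bibitem[HT21]{HT21}
S.~Hofmann and O.~Tapiola, \emph{Uniform rectifiability implies Varopoulos extensions}, Adv. Math. \textbf{390} (2021), 107961; arXiv:2003.07749.

\bibitem[Ler10]{Ler10}
A.~K. Lerner, \emph{A pointwise estimate for the local sharp maximal function with applications to singular integrals}, Bull. Lond. Math. Soc. \textbf{42} (2010), 843--856.

\bibitem[Mat95]{Mat95}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

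\bibitem[MZ25]{MZ25}
M.~Mourgoglou and T.~Zacharopoulos, \emph{Varopoulos extensions in domains with Ahlfors-regular boundaries and applications to boundary value problems for elliptic systems with $L^\infty$ coefficients}, Adv. Math. (2025); arXiv:2303.10717.

\bibitem[Ste70]{Ste70}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Var77]{Var77}
N.~Th. Varopoulos, \emph{BMO functions and the $\overline\partial$-equation}, Pacific J. Math. \textbf{71} (1977), 221--273.

\bibitem[Var78]{Var78}
N.~Th. Varopoulos, \emph{A remark on functions of bounded mean oscillation and bounded harmonic functions}, Pacific J. Math. \textbf{74} (1978), 257--259.

\end{thebibliography}

\end{document}
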